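\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\phi{\varphi}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Cutting arcs and the Tits form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Misev's theorem that, among torus links and positive tree-like Hopf plumbings, exactly those of type $ADE$ have finitely many cutting arcs preserving fibredness. The case analysis of the original proof is replaced by one inequality, valid for every tree. It bounds the number of crossings of an arc with its monodromy image from below, in terms of the Tits form of the tree.
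\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $S\subset S^3$ be the fibre surface of a fibred link. An {\em arc} is a properly embedded interval in $S$. It {\em preserves fibredness} if the surface obtained by cutting $S$ along it is again a fibre surface. We count arcs up to isotopy, with endpoints free to slide along $\partial S$. Buck, Ishihara, Rathbun and Shimokawa~\cite{BIRS} described these arcs in terms of the monodromy $\phi$, and found that the torus links $T(2,m)$ have only finitely many. Misev~\cite{Mi1} then proved the following two theorems.

\begin{theorem} \label{thm:torus}
Let $S$ be the fibre surface of the torus link $T(n,m)$, where $2\leq n\leq m$. If $n\geq 4$, or if $n=3$ and $m\geq 6$, then the arcs preserving fibredness represent infinitely many classes in $H_1(S,\partial S)$. In all other cases they fall into finitely many isotopy classes.
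\end{theorem}

\begin{theorem} \label{thm:trees}
Let $S$ be a plumbing of positive Hopf bands along a finite tree $T$. The arcs preserving fibredness fall into finitely many isotopy classes if and only if $T$ is $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

The hard part of both theorems is finiteness. It is proved in~\cite{Mi1} by following an arc band by band through a model of each surface, until every continuation has been excluded. We give a proof without this enumeration. The $ADE$ trees are those for which the {\em Tits form}
\[ q(x)=\sum_{v\text{ vertex of }T}x_v^2\ -\sum_{vw\text{ edge of }T}x_vx_w \]
is positive definite~\cite[VI.4]{Bo}. For any tree, let $x_v$ be the geometric intersection number of an arc $\alpha$ with the core curve of the Hopf band $v$, the cores being chosen as in Section~\ref{sec:monodromy}. We show that
\begin{center}
\em $\alpha$ crosses $\phi(\alpha)$ at least $q(x)-1$ times.
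\end{center}
An arc preserving fibredness crosses its image at most once. So if $q$ is positive definite, then $x$ is bounded, and finiteness follows.

The closest earlier results are homological. Misev~\cite{Mi2} used the definiteness of $q$ to show that Hopf bands in an $ADE$ surface lie in finitely many homology classes. Cho, Jeong and Kim~\cite{CJK} identified the homology classes of arcs disjoint from their monodromy image with the roots. Homology does not determine these arcs, however: in type $A_3$ the middle band has two homologous spanning arcs that end on different boundary components. What is new here is the use of $q$ on {\em unsigned} intersection numbers. The inequality was suggested by Tits' argument for Gabriel's theorem (see~\cite{BGP}) and by Seidel's exact sequence for Dehn twists~\cite{Se}, but neither enters the proof. We only use the picture of a Dehn twist as a surgery, familiar from the intersection estimates in~\cite[Chapter~3]{FM}.

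For the infinite cases we keep Misev's two constructions, winding an arc around a closed curve and taking an orbit of the monodromy, and shorten their verification. No lemma of~\cite{Mi1} is used. We do not recover the table of links obtained by cutting, which is a by-product of the enumeration there.

\subsection*{Plan of the article}
Section~\ref{sec:criterion} recalls the criterion of~\cite{BIRS}. Section~\ref{sec:monodromy} describes the monodromies and treats the infinite cases of Theorem~\ref{thm:torus}. In Section~\ref{sec:finite} we state the inequality and deduce the finite cases of both theorems. The remaining trees are the subject of Section~\ref{sec:infinite}, and the inequality is proved in Section~\ref{sec:proof}.

\section{Cutting arcs and their images under the monodromy} \label{sec:criterion}

Monodromies are taken to be the identity on $\partial S$, and $\tau_c$ denotes the right-handed Dehn twist about a curve $c$.

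\begin{definition}
Let $\alpha,\beta$ be arcs with the same endpoints. We write $i(\alpha,\beta)$ for the least number of interior intersection points that can be achieved by isotopies fixing the endpoints. We call $(\alpha,\beta)$ a {\em Hopf pair} if, after such isotopies, the interiors are disjoint and the two ends of $\beta$ leave $\alpha$ on opposite sides.
\end{definition}

For example, $(\alpha,\tau_c(\alpha))$ is a Hopf pair if $c$ crosses $\alpha$ exactly once. Homeomorphisms of $S$ preserve $i$ and send Hopf pairs to Hopf pairs. We need the following two implications from the characterisation in~\cite{BIRS}, where the arcs in~(b) are called clean and alternating.

\begin{theorem}[{\cite[Theorem~1]{BIRS}}] \label{thm:criterion}
Let $\alpha$ be an arc in a fibre surface with monodromy $\phi$.
\begin{itemize}
\item[(a)] If $\alpha$ preserves fibredness, then $i(\alpha,\phi(\alpha))\leq 1$.
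\item[(b)] If $(\alpha,\phi(\alpha))$ is a Hopf pair, then $\alpha$ preserves fibredness.
\end{itemize}
\end{theorem}

\section{Monodromy of torus links and trees} \label{sec:monodromy}

\subsection*{Monodromy of torus links}
We use A'Campo's t\^ete-\`a-t\^ete description, see~\cite[Section~1.3]{Gr}. The fibre surface $S$ of $T(n,m)$ is a thickening of the complete bipartite graph with vertices $a_j$, $j\in\Z/n$, and $b_k$, $k\in\Z/m$. The edges at each vertex are cyclically ordered by the index of their other end. Outside a collar of $\partial S$, the monodromy $\phi$ is the symmetry
\[ a_j\mapsto a_{j+1},\qquad b_k\mapsto b_{k+1}. \]
In the collar it is a shear along the boundary by the length of two edges.

\begin{proof}[Proof of Theorem~\ref{thm:torus}, infinite cases]
Let $\alpha$ be the arc that cuts across the edge $a_1b_1$. Its image $\phi(\alpha)$ starts at one end of $\alpha$, runs in the collar past $a_1$ and $b_2$, cuts across the edge $a_2b_2$, and returns in the collar past $a_2$ and $b_1$ to the other end of $\alpha$. Thus $(\alpha,\phi(\alpha))$ is a Hopf pair.

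Let $c$ and $c'\simeq\phi(c)$ be simple closed curves outside the collar that follow these cycles of the graph:
\[
\begin{array}{l|l|l}
 & c & c' \\ \hline
n,m\geq 4 & a_1\,b_1\,a_3\,b_3 & a_2\,b_2\,a_4\,b_4\\
n=3,\ m\geq 6 & a_1\,b_1\,a_2\,b_5\,a_3\,b_3 & a_2\,b_2\,a_3\,b_6\,a_1\,b_4
\end{array}
\]
We can draw $c$ and $c'$ disjointly. In the first row they share no vertex. In the second they share $a_1,a_2,a_3$, where they use the pairs of edges
\[ \{1,3\}\text{ and }\{4,6\},\qquad \{1,5\}\text{ and }\{2,4\},\qquad \{3,5\}\text{ and }\{2,6\}, \]
and each time the two pairs are unlinked in the cyclic order. Moreover, $c$ misses $\phi(\alpha)$ because it avoids the edge $a_2b_2$, and $c'$ misses $\alpha$ because it avoids $a_1b_1$.

For $r\geq 0$, put $\alpha_r=\tau_c^r(\alpha)$. By these disjointness properties, $\tau_c^r\tau_{c'}^r$ sends $\alpha$ to $\alpha_r$ and sends $\phi(\alpha)$ to $\tau_{c'}^r(\phi(\alpha))\simeq\phi(\alpha_r)$. Hence $(\alpha_r,\phi(\alpha_r))$ is a Hopf pair, and $\alpha_r$ preserves fibredness.

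Since $c$ crosses $\alpha$ once, $[\alpha_r]=[\alpha]\pm r[c]$. In both cases the cycle $d=a_1\,b_2\,a_2\,b_4$ misses $\alpha$ and crosses $c$ exactly once, at $a_1$. The algebraic intersection number of $\alpha_r$ with $d$ is therefore $\pm r$, so the classes $[\alpha_r]$ are distinct, even up to sign.
\end{proof}

\subsection*{Monodromy of trees}
Let $S$ be a plumbing of positive Hopf bands along a tree $T$, with core curves $c_v$. Two cores cross once if their vertices are adjacent, and are disjoint otherwise. The surface $S$ is a regular neighbourhood of $\Gamma=\bigcup_v c_v$, and $\phi$ is the product of the twists $\tau_{c_v}$ in some order~\cite{St,Ga}.

Split the vertices of $T$ into two classes $A$ and $B$ such that every edge joins $A$ to $B$, and put
\[ \tau_A=\prod_{v\in A}\tau_{c_v},\qquad \tau_B=\prod_{v\in B}\tau_{c_v}. \]
If group elements are indexed by the vertices of a finite tree and non-adjacent ones commute, then their products in any two orders are conjugate~\cite[V.6.1, Lemme~1]{Bo}. So $\phi$ is conjugate to $\tau_A\tau_B$ in the mapping class group of $S$. We replace the $c_v$ by their images under the conjugating homeomorphism. This keeps all the properties just listed, and from now on
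\[ \phi=\tau_A\tau_B. \]

The torus links not treated above are $T(2,m)$, $T(3,3)$, $T(3,4)$ and $T(3,5)$. It is classical that their fibre surfaces are the plumbings along $A_{m-1}$, $D_4$, $E_6$ and $E_8$ (compare~\cite{AC1} and~\cite[Section~3]{Mi1}). It therefore remains to prove Theorem~\ref{thm:trees}.

\section{The finite cases} \label{sec:finite}

Call an arc {\em taut} if it is transverse to $\Gamma$, avoids the double points of $\Gamma$, and has the fewest points on $\Gamma$ among all such arcs in its isotopy class. The following inequality is proved in Section~\ref{sec:proof}.

\begin{proposition} \label{prop:inequality}
Let $T$ be any finite tree, let $\alpha\subset S$ be a taut arc, and put $x_v=\#(\alpha\cap c_v)$. Then
\[ i(\alpha,\phi(\alpha))\geq q(x)-1. \]
\end{proposition}

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:trees}]
Let $\alpha$ be a taut arc preserving fibredness. By Theorem~\ref{thm:criterion}(a) and Proposition~\ref{prop:inequality}, $q(x)\leq 2$. Since $q$ is positive definite, $\#(\alpha\cap\Gamma)=\sum_v x_v$ is bounded by a constant depending only on $T$.

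Such a bound leaves finitely many arcs. Indeed, up to isotopies preserving $\Gamma$, there are finitely many possibilities for the set $\alpha\cap\Gamma$. Cutting along $\Gamma$ turns $S$ into annuli, each with one boundary circle on $\partial S$, and turns $\alpha$ into a bounded number of embedded arcs in these annuli. Once its ends on $\Gamma$ are given, each piece has at most two possible homotopy classes, because ends on $\partial S$ may slide. So there are finitely many possibilities for $\alpha$ up to homotopy, and hence up to isotopy~\cite[Section~1.2.7]{FM}.
\end{proof}

\begin{remark}
If $T$ is of type $ADE$ and $(\alpha,\phi(\alpha))$ is a Hopf pair, then $x\neq 0$ and $q(x)\leq 1$. The vector $x$ of geometric intersection numbers is then a positive root.
\end{remark}

\section{Arcs for the remaining trees} \label{sec:infinite}

As in~\cite{Mi1}, we find an arc with infinite orbit. The matrix below is that of Thurston's construction~\cite{Th} (see also~\cite{AC2}). It covers affine and hyperbolic trees at once.

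\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:trees}]
Suppose $q$ is not positive definite. Then the adjacency matrix of $T$ has an eigenvector $z$ with eigenvalue $\mu\geq 2$. As $T$ is a tree, we can orient the $c_v$ so that $c_v\cdot c_w=1$ whenever $v\in A$ is adjacent to $w\in B$. The classes
\[ z_A=\sum_{v\in A}z_v[c_v],\qquad z_B=\sum_{v\in B}z_v[c_v] \]
are non-zero, since $\mu\neq 0$, and they span a plane in $H_1(S;\R)$. With the sign convention $\tau_c(y)=y+(c\cdot y)c$, the monodromy $\tau_A\tau_B$ acts on this plane by
\[ \begin{pmatrix}1&\mu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}
=\begin{pmatrix}1-\mu^2&\mu\\-\mu&1\end{pmatrix}. \]
This matrix has determinant $1$ and trace at most $-2$, and it is not $-I$. So it has infinite order. By duality, $\phi$ has infinite order on $H_1(S,\partial S)$.

For each vertex $v$, choose an arc $\alpha_v$ that crosses $c_v$ once and misses the other cores. These arcs form a basis of $H_1(S,\partial S)$, so some class $[\alpha_v]$ has an infinite orbit. The pair $(\alpha_v,\phi(\alpha_v))$ is the Hopf pair $(\alpha_v,\tau_{c_v}(\alpha_v))$ if $v\in A$, and is its image under $\tau_A$ if $v\in B$. Applying $\phi^k$, we see from Theorem~\ref{thm:criterion}(b) that all the arcs $\phi^k(\alpha_v)$ preserve fibredness.
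\end{proof}

\section{Proof of Proposition~\ref{prop:inequality}} \label{sec:proof}

Since $\phi=\tau_A\tau_B$, we have $i(\alpha,\phi(\alpha))=i(\tau_A^{-1}(\alpha),\tau_B(\alpha))$. We draw these last two arcs so that they have $\sum x_v^2+1$ crossings near $\alpha$ and $\sum x_vx_w$ crossings elsewhere. We then show that crossings of the first kind cannot cancel each other.

First note that $\alpha$ forms no bigon with any $c_v$. Otherwise, take such a bigon that is minimal under inclusion, over all $v$. Any strand of another core inside it joins its two sides, by minimality and because two cores meet at most once. Pushing $\alpha$ across the bigon would thus reduce $\#(\alpha\cap\Gamma)$. Consequently~\cite[Lemma~1.8 and Section~1.2.7]{FM}, in the universal cover $\tilde S$,
\begin{equation} \label{eq:once}
\text{a lift of $\alpha$ meets a lift of $c_v$ at most once.}
\end{equation}

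\medskip
{\em Step 1. The picture.} Let $R=[0,1]\times[-1,1]$ be a thin rectangle around $\alpha=[0,1]\times\{0\}$, oriented like $S$, with its vertical sides on $\partial S$. We may assume that $\Gamma\cap R$ consists of disjoint vertical segments. Let $C_A$ consist of $x_v$ close parallel copies of $c_v$ for each $v\in A$, and define $C_B$ in the same way. They cross $\alpha$ at distinct points $s_1<\dots<s_N$ and $t_1<\dots<t_M$ respectively, where
\[ N=\sum_{v\in A}x_v^2,\qquad M=\sum_{v\in B}x_v^2. \]
Put $s_0=t_0=0$ and $s_{N+1}=t_{M+1}=1$.

The arc $\tau_A^{-1}(\alpha)$ is obtained by smoothing all crossings of $\alpha\cup C_A$ so that one turns left when arriving along $\alpha$. Similarly, $\tau_B(\alpha)$ is obtained from $\alpha\cup C_B$ by turning right~\cite[Section~3.1]{FM}. Straighten these two arcs inside $R$ and slide their endpoints to the corners of $R$. The results are the following arcs $\beta$ and $\gamma$ (see Figure~\ref{fig:rectangle}):
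\begin{itemize}
\item $\beta$ is the union of $C_A\setminus R$ and the straight segments from $(s_j,-1)$ to $(s_{j+1},1)$, for $0\leq j\leq N$;
\item $\gamma$ is the union of $C_B\setminus R$ and the straight segments from $(t_k,1)$ to $(t_{k+1},-1)$, for $0\leq k\leq M$.
\end{itemize}

\begin{figure}[h]
\begin{tikzpicture}[scale=1.05]
\fill[gray!12] (0,-1) rectangle (8,1);
\draw[line width=2pt] (0,-1.5)--(0,1.5) (8,-1.5)--(8,1.5);
\draw[gray] (0,0)--(8,0);
\node[left] at (0,0) {$\alpha$};
\node[right] at (8,1.3) {$\partial S$};
\draw[thick] (0,-1)--(2,1)--(2,1.5);
\draw[thick] (2,-1.5)--(2,-1)--(5,1)--(5,1.5);
\draw[thick] (5,-1.5)--(5,-1)--(8,1);
\draw[thick,dashed] (0,1)--(3.5,-1)--(3.5,-1.5);
\draw[thick,dashed] (3.5,1.5)--(3.5,1)--(6.5,-1)--(6.5,-1.5);
\draw[thick,dashed] (6.5,1.5)--(6.5,1)--(8,-1);
\node[below] at (2,-1.5) {$s_1$};
\node[below] at (3.5,-1.5) {$t_1$};
\node[below] at (5,-1.5) {$s_2$};
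\node[below] at (6.5,-1.5) {$t_2$};
\end{tikzpicture}
\caption{The arcs $\beta$ (solid) and $\gamma$ (dashed) in the rectangle $R$, for $N=M=2$.\label{fig:rectangle}}
\end{figure}

Call a crossing of $\beta$ and $\gamma$ {\em inner} if it lies in $R$, and {\em outer} otherwise. The points $s_j$ and $t_k$ divide $[0,1]$ into $N+M+1$ intervals. Over each interval lie one segment of $\beta$ and one of $\gamma$, with $\beta$ below $\gamma$ at the left end and above $\gamma$ at the right end. So there are $N+M+1$ inner crossings. The outer crossings are the points of $C_A\cap C_B$, and each edge $vw$ of $T$ contributes $x_vx_w$ of them. Hence
\begin{equation} \label{eq:count}
\#\{\text{inner crossings}\}-\#\{\text{outer crossings}\}=q(x)+1.
\end{equation}

\medskip
{\em Step 2. For any lifts $\tilde\beta,\tilde\gamma\subset\tilde S$, all inner crossings of $\tilde\beta$ with $\tilde\gamma$ have the same sign.} Each lift of $R$ separates $\tilde S$. So the lifts of $R$ are the edges of a tree whose vertices are the complementary regions. The arc $\tilde\beta$ defines a path in this tree. Between two successive rectangles it follows a lift of a curve of $C_A$, so by~\eqref{eq:once} the path never backtracks. Therefore $\tilde\beta$ passes through each lift of $R$ at most once. The same holds for $\tilde\gamma$.

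It follows that two inner crossings of $\tilde\beta$ and $\tilde\gamma$ lie in distinct lifts $R_1$ and $R_2$. Orient both arcs from $R_1$ to $R_2$. Both leave $R_1$ through the side facing $R_2$, and both enter $R_2$ through the side facing $R_1$. At each of the two crossings, then, the arcs either both go up or both go down. Since $\beta$ has positive slope and $\gamma$ has negative slope, the two crossings have the same sign.

\medskip
{\em Step 3. Conclusion.} Fix a lift $\tilde\beta$, and let
\[ I=\sum_{\tilde\gamma}|\tilde\beta\cdot\tilde\gamma| \]
be the sum of the absolute values of its algebraic intersection numbers with all lifts of $\gamma$. The crossings of $\tilde\beta$ with these lifts correspond bijectively to the crossings of $\beta$ with $\gamma$. By Step~2, each term of the sum is at least the number of its inner crossings minus the number of its outer crossings. So~\eqref{eq:count} gives
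\[ I\geq q(x)+1. \]
On the other hand, $I$ does not change under homotopies of $\beta$ and $\gamma$ fixing their four endpoints, and it is at most the number of crossings of any transverse representatives. Take $\tau_A^{-1}(\alpha)$ and $\tau_B(\alpha)$ in minimal position and slide their endpoints to the corners of $R$. This creates at most one new crossing at each end, so
\[ I\leq i(\alpha,\phi(\alpha))+2. \]
The two estimates together prove the proposition. \qed

\end{document}
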